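\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\KS}{\mathcal K\Sigma^-_1}
\newcommand{\TI}{\mathcal{TI}(\varepsilon_0,\Pi^-_1)}
\newcommand{\Rfn}{\operatorname{Rfn}_{\mathbf{PA}}(\Sigma^0_2)}
\newcommand{\Prv}{\operatorname{Pr}_{\mathbf{PA}}}
\newcommand{\Bad}{\operatorname{Bad}}

\title{Finite bases and local reflection without reification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has shown that three parameter-free schemes are equivalent over Peano arithmetic: the finite basis property for computably enumerable sets of binary trees, $\Pi^0_1$-induction up to~$\varepsilon_0$, and local $\Sigma^0_2$-reflection. We give a short proof of this theorem. It needs no assignment of ordinals to bad sequences, no infinite derivations, and no appeal to the provability of induction below~$\varepsilon_0$. The main observation is that a classical proof of Higman's lemma becomes arithmetical when one uses the induction hypothesis that every computable sequence has a computable ascending subsequence.
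\end{abstract}

\maketitle

\section{Summary of the result and its proof}

We give a new proof of the main theorem of A.~Freund's paper~\cite{freund}. This section states the theorem and lists the background that we assume. Section~\ref{sect:method} compares our argument with earlier work, and the other four sections contain the proof.

The set $\B$ of finite binary trees is generated from a leaf~$\circ$ by the operation $(s,t)\mapsto\circ(s,t)$. Embeddability is the least relation $\leq_\B$ with the following properties:
\begin{enumerate}[label=(E\arabic*)]
\item We have $\circ\leq_\B t$ for all $t$.
\item If $s\leq_\B t_0$ or $s\leq_\B t_1$, then $s\leq_\B\circ(t_0,t_1)$.
\item If $s_0\leq_\B t_0$ and $s_1\leq_\B t_1$, then $\circ(s_0,s_1)\leq_\B\circ(t_0,t_1)$.
\end{enumerate}
This is a primitive recursive partial order, provably in Peano arithmetic ($\PA$). A sequence $x_0,x_1,\ldots$ in a partial order is \emph{bad} if $x_m\not\leq x_n$ for all $m<n$, and \emph{ascending} if $x_m\leq x_n$ for all $m<n$. Ordinals below $\varepsilon_0$ are given by their Cantor normal forms, ordered by~$\prec$. We write $\Prv$ for the standard provability predicate.

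The theorem concerns three schemes. The finite basis scheme $\KS$ consists of the sentences
\begin{equation*}
\mathcal K\varphi:\equiv\exists^{\operatorname{fin}}_{a\subseteq\B}(\forall_{s\in a}\varphi(s)\land\forall_{t\in\B}(\varphi(t)\to\exists_{s\in a}s\leq_\B t)),
\end{equation*}
where $a$ ranges over codes of finite sets and $\varphi$ is a $\Sigma^0_1$-formula with a single free variable. Up to equivalence in $\PA$, these are $\Sigma^0_2$-sentences. The induction scheme $\TI$ consists of the sentences
\begin{equation*}
\forall_{\gamma\prec\varepsilon_0}(\forall_{\beta\prec\gamma}\psi(\beta)\to\psi(\gamma))\to\forall_{\alpha\prec\varepsilon_0}\psi(\alpha),
\end{equation*}
where $\psi$ is a $\Pi^0_1$-formula with a single free variable. The reflection scheme $\Rfn$ consists of the implications $\Prv(\varphi)\to\varphi$ for $\Sigma^0_2$-sentences~$\varphi$. Freund's result~\cite[Theorem~7.3]{freund}, which is Theorem~\ref{thm:main} below, states that
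\begin{equation*}
\PA+\KS\,\equiv\,\PA+\TI\,\equiv\,\PA+\Rfn.
\end{equation*}

We prove a cycle of three implications. Finite bases yield transfinite induction by means of a monotone map from $\B$ onto $\varepsilon_0$ (Section~\ref{sect:K-TI}). Transfinite induction yields reflection because a failure of reflection produces a computable descending sequence of ordinals (Section~\ref{sect:TI-Rfn}). To close the cycle, we turn an infinite bad sequence that begins with $\circ(t_0,t_1)$ into one that begins with $t_0$ or~$t_1$ (Section~\ref{sect:descent}). Since this transformation is arithmetical, $\PA$ can refute each definable infinite bad sequence with a given first entry. Reflection then yields finite bases (Section~\ref{sect:Rfn-K}).

We take for granted the routine development in $\PA$ of syntax and (relative) computability~\cite[Chapter~I]{hajek-pudlak}, and of the elementary laws of ordinal arithmetic~\cite{sommer}. Beyond this we use two textbook results, both provable in~$\PA$ (see~\cite[Sections~I.4 and~III.3]{hajek-pudlak}):
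\begin{itemize}
\item \emph{$\Sigma^0_1$-completeness.} For each $\Sigma^0_1$-formula $\varphi$, if $\varphi(n)$ holds then so does $\Prv(\varphi(\overline n))$. Here $\overline n$ denotes the $n$-th numeral.
\item \emph{Herbrand's theorem.} If a primitive recursive set of universal axioms is inconsistent, then some finite set of closed instances of these axioms and of the equality axioms is propositionally unsatisfiable.
\end{itemize}
When a theory is named in the heading of a statement, the statement and its proof are to be read inside that theory.

\section{Methodological considerations}\label{sect:method}

The proof in~\cite{freund} establishes four implications and has three substantial ingredients. The first is a primitive recursive reification, that is, a map from non-empty finite bad sequences in $\B$ to $\varepsilon_0$ that decreases when a sequence is extended. Its construction in~\cite[Section~6]{freund} requires a system of types and terms, quasi embeddings between types, their iteration along bad sequences, and estimates with natural sums and products. The second ingredient is W.~Buchholz's formalization of cut elimination for infinite derivations~\cite{buchholz}. The third is a formalized version of G.~Gentzen's theorem that $\PA$ proves induction up to each ordinal below~$\varepsilon_0$ (see~\cite{gentzen43}). The last two are quoted from the literature.

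We use none of these. The first and third are replaced by the short, ordinal-free argument in Section~\ref{sect:descent}, and the second by two lemmas on finite matrices in Section~\ref{sect:TI-Rfn}. The reification has independent interest, as it bounds the maximal order type of~$\B$. Our argument does not compute this bound, and it shows that the theorem does not depend on it.

Reifications are the established tool for proving results of this kind by arithmetical means. They were used by K.~Sch\"utte and S.~Simpson~\cite{schuette-simpson,simpson} for G.~Higman's lemma on words~\cite{higman}, and by M.~Rathjen and A.~Weiermann~\cite{rathjen-weiermann} for trees. Recent work of P.~Uftring~\cite{uftring} follows the construction from~\cite{freund}. The combinatorial decompositions behind such constructions reappear in our proof. The factorization of words that omit a given word is classical (cf.~\cite{dejongh-parikh,murthy-russell}), and the representation of trees by words underlies~\cite[Definition~6.7]{freund}.

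What we change is the statement that is proved by induction. To say that a set contains no infinite bad sequence, one needs a second order quantifier. We say instead that every sequence computable from a fixed oracle has an ascending subsequence computable from the same oracle. This is the property wqo(set) of P.~Cholak, A.~Marcone and R.~Solomon~\cite{cms}, evaluated in the sets computable from the oracle, and its closure under products is known from their paper. A related device appears in a proof sketch by A.~Chopra and F.~Pakhomov~\cite[Theorem~3.31]{chopra-pakhomov}, who make an induction arithmetical by evaluating it in an $\omega$-model of~$\mathbf{ACA}_0$. Such models are out of reach for $\PA$. The point of Section~\ref{sect:descent} is that the computable sets suffice. We have not found this argument in the literature.

\section{From finite bases to transfinite induction}\label{sect:K-TI}

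The first implication rests on a well-known connection between binary trees and Cantor normal forms. We argue essentially as in~\cite[Section~4]{freund}, but with a map from trees to ordinals rather than the other way round.

\begin{proposition}\label{prop:K-TI}
The theory $\PA+\KS$ proves all instances of $\TI$.
\end{proposition}
\begin{proof}
Define a primitive recursive map $o:\B\to\varepsilon_0$ by
\begin{equation*}
o(\circ)=0,\qquad o(\circ(s,t))=\omega^{o(s)}+o(t).
\end{equation*}
It is surjective, since each non-zero ordinal term has the form $\omega^\beta+\gamma$ for shorter terms $\beta$ and~$\gamma$. The value $\omega^\beta+\gamma$ is weakly increasing in $\beta$ and $\gamma$, and it is at least as large as both. Hence induction over (E1)--(E3) shows that $s\leq_\B t$ implies $o(s)\preceq o(t)$.

Let $\psi$ be a $\Pi^0_1$-formula with a single free variable, and assume that $\psi$ fails for some ordinal. We need to find a least such ordinal. By $\KS$, the set $\{t\in\B\mid\neg\psi(o(t))\}$ has a finite basis~$a$, which is non-empty as $o$ is surjective. Let $\gamma$ be the least of the finitely many ordinals $o(s)$ with $s\in a$. Then $\psi(\gamma)$ fails. If $\psi$ fails for $\beta=o(t)$, there is an $s\in a$ with $s\leq_\B t$, and we get $\gamma\preceq o(s)\preceq\beta$.
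\end{proof}

\section{From transfinite induction to local reflection}\label{sect:TI-Rfn}

Fix a sentence $\varphi\equiv\exists_x\forall_y\theta(x,y)$ with $\theta\in\Delta^0_0$. In this section we work in
\begin{equation*}
\mathbf U:=\PA+\Prv(\varphi)+\neg\varphi
\end{equation*}
and compute an infinite descending sequence in~$\varepsilon_0$. The argument is a version of W.~Ackermann's substitution method~\cite{ackermann} (see also~\cite{avigad,tait}). It is closest to the treatment by H.~Towsner~\cite{towsner}, who passes down a tower of trees by means of the Kleene--Brouwer order. Our trees are particularly simple because we approximate all Skolem functions on initial segments of~$\mathbb N$, much as Marcone and A.~Montalb\'an~\cite{marcone-montalban} approximate the Turing jump.

Let us first pass to a universal theory. Take a $\Pi^0_1$-sentence $\pi$ that axiomatizes $\PA$ together with the least number principle, such as the conjunction of the axioms for non-negative parts of discretely ordered rings. Write $\pi\land\neg\varphi$ in negation normal form and remove its existential quantifiers in favour of Skolem symbols. Interpret each of these by the least witness, or by $0$ if there is none. The resulting functions are computable: all searches test a $\Delta^0_0$-condition, and all are bounded except the search for a $y$ with $\neg\theta(x,y)$, which succeeds by~$\neg\varphi$. Add symbols for a pairing function and its projections, with the axioms $(\langle x_0,x_1\rangle)_i=x_i$. We obtain a fixed finite universal theory $\mathbf T_0$ that implies $\pi\land\neg\varphi$ and is true under a computable interpretation of its symbols.

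For each quantifier-free formula $\chi(x,y)$ with no other variables, we now add a unary function symbol $f_\chi$ and the axiom
\begin{equation*}
M_\chi(x,y):\equiv\quad\chi(x,y)\to\chi(f_\chi(y),y)\land f_\chi(y)\leq x.
\end{equation*}
Repeat this $\omega$ times, always for the language obtained so far, and call the result~$\mathbf T$. The axiom $M_\chi$ says that $f_\chi(y)$ is the least witness for $\exists_x\chi(x,y)$ if there is any. Through pairing, $y$ can stand for any number of parameters. By induction over formulas, each formula is thus $\mathbf T$-equivalent to a quantifier-free one. It follows that $\mathbf T$ proves the least number principle for all formulas, and hence contains $\PA+\neg\varphi$. In view of $\Prv(\varphi)$, it is inconsistent.

Herbrand's theorem yields a propositionally unsatisfiable finite set $H$ of closed instances of axioms of $\mathbf T$ and of equality axioms. We take the $H$ with least code, which can be found by a search without parameters. From $H$ we compute a list $f_1,\dots,f_r$ of distinct symbols $f_j=f_{\chi_j}$ that includes all $f_\chi$ occurring in~$H$, and such that $\chi_j$ is built from $f_1,\dots,f_{j-1}$ and the symbols of~$\mathbf T_0$. We abbreviate $M_{\chi_j}$ by $M_j$.

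\begin{definition}[$\mathbf U$]
For $i\leq r$, an \emph{$i$-table} $\sigma$ consists of a length $l\in\mathbb N$ and a matrix with rows $1,\dots,i$, columns $0,\dots,l-1$ and entries in $\mathbb N\cup\{\omega\}$. It assigns values to certain closed terms built from $f_1,\dots,f_i$ and the symbols of~$\mathbf T_0$. Call a term \emph{settled} if it has a value below~$l$. Recursively, a term has a value when all its immediate subterms are settled:
\begin{enumerate}[label=(\roman*)]
\item The symbols of $\mathbf T_0$ are evaluated by their computable interpretation.
\item If $u$ has value $m<l$, then the value of $f_j(u)$ is the entry in row $j$ and column~$m$, where the entry $\omega$ is read as~$0$.
\end{enumerate}
If all terms in a quantifier-free sentence are settled, their values make it \emph{true} or \emph{false in}~$\sigma$. Otherwise it is neither. The table is \emph{sound} if no sentence $M_j(\overline n,\overline m)$ with $1\leq j\leq i$ is false in it.
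\end{definition}

The entry $\omega$ signifies that no witness has been found yet. The numeral $\overline n$ is settled precisely for $n<l$, so soundness is decidable. A settled term and the numeral of its value can be exchanged without effect on any evaluation. Values and truth values persist when rows or columns are appended. In particular, if $\sigma$ is sound, then so is the table $\sigma{\restriction}m$ formed by its first $m$ columns.

By an \emph{$i$-ranking} we mean a computable map $\rho$ from the sound $i$-tables to $\varepsilon_0$ such that $\rho(\sigma')\prec\rho(\sigma)$ whenever a sound table $\sigma'$ extends $\sigma$ by one column.

\begin{lemma}[$\mathbf U$]\label{lem:top}
There is an $r$-ranking $\rho_r$.
\end{lemma}
\begin{proof}
List all terms that occur in $H$ as $u_0,\dots,u_{k-1}$, with each term preceded by its proper subterms. Consider a sound $r$-table $\sigma$ of length~$l$. If it settled every~$u_p$, it would make all sentences in $H$ true. For the instances of the $M_j$ this follows from soundness, for those of $\mathbf T_0$ from the truth of $\mathbf T_0$, and for the equality axioms from the fact that evaluation depends only on the values of arguments. As $H$ is unsatisfiable, there is thus a first term $u_p$ that is not settled. It has a value $N\geq l$, and we put
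\begin{equation*}
\rho_r(\sigma):=\omega\cdot(k-p)+(N-l).
\end{equation*}
When we pass to a sound extension of length $l+1$, either $p$ increases or both $p$ and $N$ stay the same. In each case the ordinal decreases.
\end{proof}

We now remove one row at a time, at the cost of one exponentiation.

\begin{lemma}[$\mathbf U$]\label{lem:step}
For $i<r$, any $(i+1)$-ranking $\rho_{i+1}$ can be effectively transformed into an $i$-ranking $\rho_i$.
\end{lemma}
\begin{proof}
Consider a sound $i$-table $\sigma$ of length~$l$. For $m<l$, let $c_m$ be the least $n<l$ such that $\chi_{i+1}(\overline n,\overline m)$ is true in~$\sigma$, or $c_m=\omega$ if there is no such~$n$. Append $c_0,\dots,c_{l-1}$ as a new row to get an $(i+1)$-table~$\sigma^+$.

To see that $\sigma^+$ is sound, we need only consider $M_{i+1}(\overline n,\overline m)$ for $n,m<l$, since $f_{i+1}$ does not occur in $M_1,\dots,M_i$. If the premise $\chi_{i+1}(\overline n,\overline m)$ is true in $\sigma^+$, it is already true in~$\sigma$. Then $f_{i+1}(\overline m)$ has value $c_m\leq n$, and the conclusion is true by the choice of~$c_m$.

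We can thus form the ordinals $\alpha_m:=\rho_{i+1}(\sigma^+{\restriction}m)$ for $m\leq l$, which satisfy $\alpha_0\succ\dots\succ\alpha_l$. With $\Omega:=\omega^2$ and an additional digit $c_l:=\omega+1$, we define
\begin{equation*}
\rho_i(\sigma):=\Omega^{\alpha_0}\cdot c_0+\dots+\Omega^{\alpha_l}\cdot c_l.
\end{equation*}
Let $\sigma'$ be a sound extension of $\sigma$ by one column, with associated $c'_m$ and $\alpha'_m$ for $m\leq l+1$. As truth persists, we have $c'_m\preceq c_m$ for $m<l$. We also have $c'_l\preceq\omega\prec c_l$. So there is a least $j\leq l$ with $c'_j\neq c_j$, and it satisfies $c'_j\prec c_j$. The tables $\sigma^+$ and $(\sigma')^+$ share their first $j$ columns, which gives $\alpha'_m=\alpha_m$ for $m\leq j$. Hence $\rho_i(\sigma')$ and $\rho_i(\sigma)$ have the same summands with index below~$j$. Since the exponents decrease and all digits lie below~$\Omega$, the other summands of $\rho_i(\sigma')$ satisfy
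\begin{equation*}
\Omega^{\alpha'_j}\cdot c'_j+\dots+\Omega^{\alpha'_{l+1}}\cdot c'_{l+1}\prec\Omega^{\alpha'_j}\cdot(c'_j+1)\preceq\Omega^{\alpha_j}\cdot c_j.
\end{equation*}
This shows $\rho_i(\sigma')\prec\rho_i(\sigma)$.
\end{proof}

\begin{proposition}\label{prop:TI-Rfn}
The theory $\PA+\TI$ proves all instances of $\Rfn$.
\end{proposition}
\begin{proof}
Assume that reflection fails for~$\varphi$, so that we can reason in~$\mathbf U$. The two lemmas describe a single algorithm, which searches for $H$ and then computes $\rho_i(\sigma)$ by recursion on $r-i$. Ordinary induction on $r-i$ shows that each $\rho_i$ is an $i$-ranking. For every $l$ there is just one $0$-table $\sigma_l$ of length~$l$, and it is vacuously sound. Hence $d(l):=\rho_0(\sigma_l)$ satisfies $d(l+1)\prec d(l)$ for all~$l$.

The algorithm for $d$ depends only on the fixed sentence~$\varphi$. So the statement that $\alpha$ is not a value of $d$ is a $\Pi^0_1$-formula $\psi(\alpha)$ without parameters. If $\psi$ fails at $\gamma=d(l)$, it also fails at $d(l+1)\prec\gamma$. Thus the premise of transfinite induction holds for~$\psi$, while its conclusion fails at $d(0)$. This contradicts $\TI$.
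\end{proof}

\section{An arithmetical transformation of bad sequences}\label{sect:descent}

This section contains the combinatorial core of the proof. We work in the theory $\PA(X)$, which has an additional binary relation symbol $X$ and induction for all formulas of the extended language.

Our alphabet is $\A:=\{0,1\}\times\B$, where $(i,s)\leq(j,t)$ means $i=j$ and $s\leq_\B t$. For $C\subseteq\A$, let $C^*$ be the set of finite words over~$C$, including the empty word~$\langle\rangle$. Letters count as words of length one. We write $v\leq w$ if $v$ results from $w$ by deleting some letters and weakly decreasing the others. This is a partial order, and concatenation is monotone with respect to it. For $Y,Z\subseteq\A^*$ and $v\in\A^*$ we put
\begin{equation*}
Y_v:=\{w\in Y\mid v\not\leq w\},\qquad YZ:=\{yz\mid y\in Y\text{ and }z\in Z\}.
\end{equation*}
All sets of words below are decidable and given by indices, on which these operations act effectively.

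\begin{definition}[$\PA(X)$]
A set $Y\subseteq\A^*$ is \emph{tame} if, for each $X$-computable infinite sequence $w_0,w_1,\ldots$ in $Y$, there is a strictly increasing $X$-computable $h:\mathbb N\to\mathbb N$ such that $w_{h(0)},w_{h(1)},\ldots$ is ascending.
\end{definition}

We do not demand that an index for $h$ can be found effectively. What matters is that the quantifiers over sequences range over indices. Tameness is therefore expressed by one formula of $\PA(X)$, which may be used in inductions and in recursive definitions. Note that the empty set is tame, as is any subset of a tame set.

\begin{lemma}[$\PA(X)$]\label{lem:tame}
The following holds for all $Y,Z\subseteq\A^*$:
\begin{enumerate}[label=(\alph*)]
\item If $Y_v$ is tame for every $v\in Y$, then $Y$ is tame.
\item If $Y$ and $Z$ are tame, then so is $YZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $(w_n)$ be an $X$-computable sequence in~$Y$. First assume that there is an $m$ such that $w_m\not\leq w_n$ holds for infinitely many~$n$. These $w_n$ form an $X$-computable subsequence in the tame set $Y_{w_m}$, which we can thin out as required. Otherwise, each $m$ admits an $n>m$ with $w_m\leq w_n$. We then put $h(0)=0$ and compute $h(k+1)$ as the least $n>h(k)$ with $w_{h(k)}\leq w_n$.

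(b) Given an $X$-computable sequence $(w_n)$ in $YZ$, search for factorizations $w_n=y_nz_n$ with $y_n\in Y$ and $z_n\in Z$. Pass to an $X$-computable subsequence on which the $y_n$ ascend, and then to a further one on which the $z_n$ ascend as well.
\end{proof}

The next lemma is the induction step in a proof of Higman's lemma.

\begin{lemma}[$\PA(X)$]\label{lem:higman}
Let $C\subseteq\A$. If $(C_a)^*$ is tame for every $a\in C$, then $C^*$ is tame.
\end{lemma}
\begin{proof}
The set $D:=C\cup\{\langle\rangle\}$ is tame by Lemma~\ref{lem:tame}(a), because $D_{\langle\rangle}$ is empty and $D_a\subseteq(C_a)^*$ holds for $a\in C$. By the same lemma, it remains to show that $(C^*)_v$ is tame for each $v=a_1\dots a_k\in C^*$. For $k=0$ this set is empty. For $k>0$ we claim that
\begin{equation*}
(C^*)_v\subseteq(C_{a_1})^*\,D\,(C_{a_2})^*\,D\cdots D\,(C_{a_k})^*.
\end{equation*}
Given $w\in(C^*)_v$, let $w_1$ be its longest prefix in $(C_{a_1})^*$. Unless $w$ is exhausted, the next letter $b_1$ satisfies $a_1\leq b_1$. Continue after $b_1$ with $a_2$ in place of $a_1$, and so on. Due to $v\not\leq w$, the word is exhausted before a letter $b_k$ is found. Thus we have $w=w_1b_1\dots b_{j-1}w_j$ for some $j\leq k$, and the claim follows if we take the remaining factors to be empty. The right side of the inclusion is tame by Lemma~\ref{lem:tame}(b) and induction on the number of factors.
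\end{proof}

Let us return to trees. For a formula $\xi(n,s)$, we write $\Bad(\xi,t)$ for the formula which says that $\xi$ defines the graph of an infinite bad sequence in $\B$ with first entry~$t$.

\begin{proposition}\label{prop:descent}
There is a formula $\Theta(n,s)$ of $\PA(X)$, with no other free variables, such that $\PA(X)$ proves
\begin{equation*}
\forall_{t_0,t_1\in\B}\big(\Bad(X,\circ(t_0,t_1))\to\Bad(\Theta,t_0)\lor\Bad(\Theta,t_1)\big).
\end{equation*}
\end{proposition}
\begin{proof}
Assign a tree $[w]$ to each word $w\in\A^*$ by the clauses
\begin{equation*}
[\langle\rangle]=\circ,\qquad[(0,s)w]=\circ(s,[w]),\qquad[(1,s)w]=\circ([w],s).
\end{equation*}
Then $v\leq w$ implies $[v]\leq_\B[w]$, by induction on the length of~$w$: use (E1) if $v$ is empty, (E2) if the first letter of $w$ is deleted, and (E3) otherwise.

Now assume that $X$ is the graph of an infinite bad sequence $x_0,x_1,\ldots$ with $x_0=\circ(t_0,t_1)$. Put $a_0:=(0,t_0)$ and $a_1:=(1,t_1)$. Whenever letters $a_0,\dots,a_{n-1}$ have been chosen, we write
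\begin{equation*}
C(n):=\{a\in\A\mid a_m\not\leq a\text{ for all }m<n\}.
\end{equation*}
We show by induction that each tree $s$ with $x_0\not\leq_\B s$ equals $[w]$ for some $w\in C(2)^*$. For $s=\circ$ take the empty word. For $s=\circ(s_0,s_1)$, clause (E3) yields an $i$ with $t_i\not\leq_\B s_i$, which means $(i,s_i)\in C(2)$. By (E2) we have $x_0\not\leq_\B s_{1-i}$. So inductively we get $s_{1-i}=[w]$ with $w\in C(2)^*$, and then $s=[(i,s_i)w]$.

We can therefore search for words $w_n\in C(2)^*$ with $[w_n]=x_{n+1}$. They form an $X$-computable sequence, which is bad because $w\mapsto[w]$ is monotone. Hence $C(2)^*$ is not tame. If $n\geq 2$ and $C(n)^*$ is not tame, Lemma~\ref{lem:higman} provides an $a\in C(n)$ such that $(C(n)_a)^*$ is not tame. Let $a_n$ be the letter of least code with this property. Then $C(n+1)=C(n)_{a_n}$, so the construction continues. As tameness is given by a formula, this recursion defines an infinite sequence $a_0,a_1,\ldots$ in $\PA(X)$. It is bad, since $a_n\in C(n)$ holds for all~$n$.

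Take the least $i\in\{0,1\}$ that is the first component of infinitely many~$a_n$. The second components of all letters $a_n$ with first component~$i$ form an infinite bad sequence in~$\B$, which begins with~$t_i$. Let $\Theta$ be the definition of its graph that we have just given. It needs no parameters, because $t_0$ and $t_1$ can be read off from~$X$.
\end{proof}

\section{From local reflection to finite bases}\label{sect:Rfn-K}

If we iterate Proposition~\ref{prop:descent}, we arrive at an infinite bad sequence that begins with a leaf, which is absurd. The defining formulas become more complex in each step, so we carry out the iteration on the level of proofs. This use of reflection follows the pattern by which G.~Kreisel and A.~L\'evy~\cite{kreisel-levy} derive transfinite induction (see~\cite[Proposition~7.1]{freund} for the parameter-free case). We apply it directly to trees.

\begin{lemma}[$\PA$]\label{lem:no-bad}
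We have $\Prv(\neg\Bad(\xi,\overline t))$ for every tree $t\in\B$ and every arithmetical formula $\xi(n,s)$ with no other free variables.
\end{lemma}
\begin{proof}
We use induction on~$t$, for all (codes of) formulas $\xi$ simultaneously. The case $t=\circ$ follows from~(E1). For $t=\circ(t_0,t_1)$, substitute $\xi$ for $X$ throughout the fixed proof given by Proposition~\ref{prop:descent}, renaming bound variables where necessary. This turns $\Theta$ into an arithmetical formula~$\xi'$, and it turns the axioms of $\PA(X)$ into theorems of~$\PA$. Since the equation $\overline t=\circ(\overline{t_0},\overline{t_1})$ is provable by $\Sigma^0_1$-completeness, we obtain
\begin{equation*}
\Prv\big(\Bad(\xi,\overline t)\to\Bad(\xi',\overline{t_0})\lor\Bad(\xi',\overline{t_1})\big).
\end{equation*}
By the induction hypothesis, $\PA$ refutes both disjuncts.
\end{proof}

\begin{proposition}\label{prop:Rfn-K}
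The theory $\PA+\Rfn$ proves all instances of $\KS$.
\end{proposition}
\begin{proof}
Fix a $\Sigma^0_1$-formula $\varphi$ with a single free variable. Given $t\in\B$, put $s_0:=t$ and let $s_{n+1}$ be the tree $s$ of least code such that $\varphi(s)$ holds and $s_m\not\leq_\B s$ for all $m\leq n$, provided that there is one. Let the formula $\xi_t(n,s)$, with parameter~$t$, say that $s_n$ is defined and equal to~$s$. If $\varphi(t)$ holds and the construction stops after $s_n$, then $\{s_0,\dots,s_n\}$ witnesses $\mathcal K\varphi$. If it never stops, it yields an infinite bad sequence. Hence $\PA$ proves
\begin{equation}\label{eq:greedy}\tag{$*$}
\forall_{t\in\B}\big(\varphi(t)\to\mathcal K\varphi\lor\Bad(\xi_t,t)\big).
\end{equation}
Now argue in $\PA+\Rfn$. If no tree satisfies $\varphi$, the empty set witnesses $\mathcal K\varphi$. Otherwise pick a $t\in\B$ with $\varphi(t)$. By $\Sigma^0_1$-completeness we have $\Prv(\overline t\in\B\land\varphi(\overline t))$, and Lemma~\ref{lem:no-bad} gives $\Prv(\neg\Bad(\xi_{\overline t},\overline t))$. Combined with the proof of~\eqref{eq:greedy}, these yield $\Prv(\mathcal K\varphi)$. As $\mathcal K\varphi$ is provably equivalent to a $\Sigma^0_2$-sentence, one instance of reflection gives~$\mathcal K\varphi$.
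\end{proof}

Propositions~\ref{prop:K-TI}, \ref{prop:TI-Rfn} and~\ref{prop:Rfn-K} form the announced cycle, so we have proved Freund's theorem:

\begin{theorem}\label{thm:main}
The theories $\PA+\KS$, $\PA+\TI$ and $\PA+\Rfn$ have the same theorems.
\end{theorem}

\end{document}
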